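\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Closest Spacing of Eigenvalues Without Higher Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vinson found the limiting law of the closest spacing between eigenvalues
in the circular and Gaussian unitary ensembles, and in unitary ensembles
with a regular one-cut analytic potential. His theorem applies to any bulk
intervals that are long compared with the mean spacing. For example, the
closest spacing $Z_n$ of a Haar unitary matrix of size $n$ satisfies
\[
  \Pr\Big(Z_n\big(\tfrac{n^4}{72\pi}\big)^{1/3}>\beta\Big)\to e^{-\beta^3}.
\]
We give a short proof of the full theorem, with a rate of convergence, in
which only the first moment of the number of close pairs is computed. The
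higher moments are replaced by a general inequality, proved by a cofactor
expansion and Cauchy--Schwarz. No derivative bound or decay estimate for
the kernel is needed.
\end{abstract}

\maketitle

%***************************************************************
\section{Introduction}
%***************************************************************

Take a random matrix from a unitary ensemble and an interval that holds
many of its eigenvalues. How near to each other are the two nearest?

Very close pairs are rare, so their number should be almost Poisson, and
its mean should then determine the answer. Vinson~\cite{Vin} confirmed
this by estimating every moment of that number. We show that the Poisson
behavior follows directly from the fact that the joint density is a
squared determinant. Only the mean has to be computed for the ensemble at
hand.

\subsection{Statement of the Main Theorem}

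Given an interval $I_n$, let $Z_n$ be the least distance between two
eigenvalues whose midpoint lies in $I_n$, with $Z_n=\infty$ if there is no
such pair.

The circular unitary ensemble $CUE_n$ is the group $U(n)$ with Haar
measure. We identify eigenvalues with their angles, and take distances and
midpoints along the shorter arc.

\begin{thm}[Main Theorem, CUE version]\label{mainCUE}
Let $I_n\subset[0,2\pi)$ be intervals with $n|I_n|\to\infty$. For $CUE_n$
and every $\beta>0$,
\[
  \Pr\bigg(Z_n\Big(\frac{n^4|I_n|}{144\pi^2}\Big)^{1/3}>\beta\bigg)
  \to e^{-\beta^3}.
\]
\end{thm}

The choice $I_n=[0,2\pi)$ gives the formula in the abstract.

Next let $V:\RR\to\RR$ be real analytic, with $V(x)/\log(1+x^2)\to\infty$
as $|x|\to\infty$. The universal unitary ensemble $UUE_n$ consists of the
$n\times n$ Hermitian matrices with density proportional to
$e^{-n\operatorname{Tr}V(M)}$. Suppose that the equilibrium measure
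$\Psi(x)\,dx$ of $V$ has support $[a,b]$. As in~\cite{Vin}, we call $V$
\emph{regular} if $\Psi>0$ on $(a,b)$ and the Euler--Lagrange inequality
for the equilibrium measure is strict outside $[a,b]$.

\begin{thm}[Main Theorem, universal version]\label{mainUUE}
Let $V$ be as above and regular, and let $\epsilon>0$. Let
$I_n\subset[a+\epsilon,b-\epsilon]$ be intervals with $n|I_n|\to\infty$.
For $UUE_n$ and every $\beta>0$,
\[
  \Pr\bigg(Z_n\Big(\frac{\pi^2n^4}{9}\int_{I_n}\Psi(t)^4\,dt\Big)^{1/3}
  >\beta\bigg)\to e^{-\beta^3}.
\]
\end{thm}

Both theorems are Vinson's. Our proof gives the error
$O\big((n|I_n|)^{-1/6}\big)$ in each.

\subsection{Overall Strategy}

Let $X$ be $\RR$ or $\RR/2\pi\ZZ$, with Lebesgue measure. Let
$H\subset L^2(X)$ be an $n$-dimensional space of continuous complex
functions, with orthonormal basis $\eta_1,\dots,\eta_n$. Put
\[
  D_H(x_1,\dots,x_n)=\frac{1}{\sqrt{n!}}\det[\eta_i(x_j)],
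  \qquad
  K_H(x,y)=\sum_{i=1}^n\eta_i(x)\overline{\eta_i(y)}.
\]
Then $|D_H|^2$ is a symmetric probability density on $X^n$. Neither this
density nor $K_H$ depends on the basis. We write $P_H$ and $E_H$ for the
corresponding law and expectation. The eigenvalues of $CUE_n$ and $UUE_n$,
listed in random order, have laws of this form.

Fix a symmetric measurable relation $\sim$ on $X$, read as ``is close
to''. For a list of points of any length, let
\[
  G(x_1,\dots,x_m)=\#\{(i,j): i<j,\ x_i\sim x_j\}.
\]
Define
\[
  \mu(H)=E_H(G),\qquad
  \delta(H)=\sup_{x\in X}\int_{y\sim x}K_H(y,y)\,dy.
\]
The second quantity bounds the expected number of points close to any
fixed location.

\begin{thm}[Poisson Approximation Theorem]\label{PAT}
Let $n\ge3$, $\mu=\mu(H)$ and $\delta=\delta(H)$. For $0\le s\le1$,
\[
  \big|E_H(s^G)-e^{-\mu(1-s)}\big|\le 2\delta+2\sqrt{2\mu\delta}.
\]
At $s=0$ the left side is $|P_H(G=0)-e^{-\mu}|$.
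\end{thm}

We apply this to both ensembles at once. For the CUE, let $J$ be the whole
circle and $\Psi=1/(2\pi)$. For the UUE, let $J=[a+\epsilon,b-\epsilon]$.
In both cases $\Psi$ is continuous and positive on the compact set $J$.

\begin{lem}[First Moment Lemma]\label{FML}
Let $I\subset J$ be an interval and $0<\gamma\le1/n$. Let $x\sim y$ mean
that $x$ and $y$ are at distance at most $\gamma$ and have their midpoint
in $I$. For the ensembles of Theorems~\ref{mainCUE} and~\ref{mainUUE},
\[
  \delta=O(n\gamma),\qquad
  \mu=\frac{\pi^2n^4\gamma^3}{9}\int_I\Psi(t)^4\,dt
      +O\big(|I|n^6\gamma^5+|I|n\gamma\big).
\]
The implied constants do not depend on $n$, $I$ or $\gamma$.
\end{lem}

\subsection{Proof that These Two Results Imply the Main Theorem}

Put $L=n|I_n|$. In Lemma~\ref{FML} take $I=I_n$ and
\[
  \gamma=\beta\Big(\frac{\pi^2n^4}{9}\int_{I_n}\Psi(t)^4\,dt\Big)^{-1/3}.
\]
For the CUE the quantity in parentheses equals $n^4|I_n|/(144\pi^2)$.
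Since $\Psi$ is bounded below on $J$, we have $n\gamma=O(L^{-1/3})$, so the
Lemma applies for large $n$. As $|I_n|$ is bounded, it gives
\[
  \delta=O(L^{-1/3}),\qquad
  \mu=\beta^3+O\big(L(n\gamma)^5+n\gamma\big)=\beta^3+O(L^{-1/3}).
\]
The events $Z_n>\gamma$ and $G=0$ are the same. By Theorem~\ref{PAT},
\[
  \Pr(Z_n>\gamma)=e^{-\beta^3}+O(L^{-1/6}).
\]
This proves Theorems~\ref{mainCUE} and~\ref{mainUUE}. \qed

The other values of $s$ show that $G$ converges in law to a Poisson
variable with mean $\beta^3$.

\subsection{Outline of Paper and Earlier Work}

Section~\ref{secPAT} proves Theorem~\ref{PAT} from scratch.
Section~\ref{secFirst} deduces Lemma~\ref{FML} from the usual sine kernel
approximation, which is supplied for the CUE in Section~\ref{secCUE} and
for the UUE in Section~\ref{secUUE}. For the CUE it is immediate. For the
UUE it comes from the orthogonal polynomial asymptotics of Deift,
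Kriecherbauer, McLaughlin, Venakides and Zhou~\cite{DKMVZ}, on which
Vinson also relies. This is the only substantial result that we quote.
Section~\ref{secGUE} records the Gaussian case.

The variable $G$ and the leading term of its mean are taken
from~\cite{Vin}. The proof there expands $E(G^k)$ over all patterns of
coinciding indices, and bounds the terms using derivatives of the kernel
and their decay away from the diagonal. We bypass these moment estimates
and do not reprove them.

Soshnikov~\cite{Sos} treated translation invariant kernels through the
cluster functions of a thinned process. Ben Arous and Bourgade~\cite{BB}
replaced cluster functions by factorial moments, and obtained Poisson
process limits for the CUE and GUE. Theirs is the simplest earlier proof
that we know. It is stated for fixed intervals, and uses the thinning, an
inclusion--exclusion formula, the Hadamard--Fischer inequality, and the
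asymptotic factorization of $2k\times2k$ determinants for every $k$. Shi
and Jiang~\cite{SJ} extended that method to other potentials. Feng and
Wei~\cite{FW} and Xu~\cite{Xu} treated circular ensembles at other
temperatures, again by factorial moments. All of these arguments estimate
correlation functions of every order. Ours estimates those of orders one
and two, and only near the diagonal.

Comparing $G$ with its law given one close pair is the idea of the
Chen--Stein method~\cite{Chen,BHJ}. Otto~\cite{Otto} applied that method
to determinantal processes with decaying kernels, using negative
association and monotone couplings. Such couplings come from the
stochastic domination theorems of Lyons~\cite{Lyons} and
Goldman~\cite{Gol}. Lemma~\ref{palm} below is a well known description of
Palm measures; see~\cite{ST}. Cofactor expansion and Cauchy--Schwarz, the
tools of Lemma~\ref{remove}, also appear in Tripathi's proof of stochastic
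domination~\cite{Tri}. We have not seen the inequalities of
Lemma~\ref{remove} and Theorem~\ref{PAT} elsewhere.

%***************************************************************
\section{Proof of the Poisson Approximation Theorem}\label{secPAT}
%***************************************************************

Conditioning on a close pair removes two functions from $H$. We show that
removing a function hardly changes the law of $G$. The generating function
of $G$ therefore nearly solves $F'=\mu F$.

\subsection{The One- and Two-Point Densities}

The determinants formed from different $m$-element subsets of the basis
are orthogonal in $L^2(X^m)$, and each has squared norm $m!$. Expanding
$D_H$ along its first one or two columns thus gives the familiar
marginals: $x_1$ has density $K_H(x,x)/n$, and $(x_1,x_2)$ has density
$\rho_H(x,y)/(n(n-1))$, where
\begin{equation}\label{rho}
\begin{aligned}
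  \rho_H(x,y)&=\sum_{i<j}|\eta_i(x)\eta_j(y)-\eta_j(x)\eta_i(y)|^2\\
             &=K_H(x,x)K_H(y,y)-|K_H(x,y)|^2.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{mu}
  \mu(H)=\binom n2P_H(x_1\sim x_2)
        =\frac12\iint_{x\sim y}\rho_H(x,y)\,dx\,dy,
\end{equation}
and that, for each fixed $x\in X$,
\begin{equation}\label{union}
  P_H(x\sim x_j\text{ for some }j)\le\delta(H).
\end{equation}
An orthonormal basis of a subspace extends to one of $H$. This only adds
terms to the sums of squares $K_H(x,x)$ and $\rho_H(x,y)$. Hence
\begin{equation}\label{mono}
  \mu(H')\le\mu(H)\quad\text{and}\quad\delta(H')\le\delta(H)
  \qquad\text{for }H'\subset H.
\end{equation}

\subsection{Conditioning on a Pair}

\begin{lem}\label{palm}
Suppose $\rho_H(x,y)>0$. Then $H_{x,y}=\{f\in H:f(x)=f(y)=0\}$ has
dimension $n-2$. Given $x_1=x$ and $x_2=y$, the points $x_3,\dots,x_n$
have law $P_{H_{x,y}}$.
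\end{lem}

\begin{proof}
By~\eqref{rho}, the evaluations at $x$ and $y$ are linearly independent on
$H$, which gives the dimension. Choose the basis so that
$\eta_3,\dots,\eta_n$ span $H_{x,y}$. When $x_1=x$ and $x_2=y$, the matrix
$[\eta_i(x_j)]$ is block triangular. So $D_H(x,y,x_3,\dots,x_n)$ is a
nonzero constant times $D_{H_{x,y}}(x_3,\dots,x_n)$.
\end{proof}

\subsection{Removing One Function}

\begin{lem}\label{remove}
Let $n\ge2$ and let $H'\subset H$ have dimension $n-1$. For $0\le s\le1$,
\[
  \big|E_H(s^G)-E_{H'}(s^G)\big|\le\sqrt{2\mu(H)\delta(H)}.
\]
\end{lem}

\begin{proof}
Choose the basis so that $\eta_2,\dots,\eta_n$ span $H'$. Expansion along
the first row gives
\[
  \sqrt n\,D_H=\sum_{j=1}^nT_j,\qquad
  T_j=(-1)^{j-1}\eta_1(x_j)\,D_{H'}(x_1,\dots,\widehat{x_j},\dots,x_n),
\]
where the hat marks an omitted variable. Consider the integrable function
\[
  Q=\sqrt n\;\overline{D_H}\,T_1=\sum_{j=1}^n\overline{T_j}\,T_1
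\]
on $X^n$. It need not be positive, but it serves as a coupling of the two
laws, in the sense that
\begin{equation}\label{coupling}
  E_H(s^G)=\int s^{G(x_1,\dots,x_n)}\,Q,\qquad
  E_{H'}(s^G)=\int s^{G(x_2,\dots,x_n)}\,Q.
\end{equation}

For the first identity, write $|D_H|^2=n^{-1/2}\sum_j\overline{D_H}\,T_j$.
Moving $x_j$ to the first position multiplies $D_H$ by $(-1)^{j-1}$, so
$\overline{D_H}\,T_j$ is $\overline{D_H}\,T_1$ with its variables
permuted. Since $G$ is symmetric, the $n$ terms contribute equally to
$\int s^G|D_H|^2$.

For the second identity, integrate over $x_1$ first. As a function of
$x_1$, the term $T_1$ is a multiple of $\eta_1$, while $T_j$ lies in $H'$
for $j\ge2$. By orthogonality,
$\int Q\,dx_1=\int|T_1|^2\,dx_1=|D_{H'}(x_2,\dots,x_n)|^2$.

The two powers of $s$ in~\eqref{coupling} lie in $[0,1]$, and they agree
outside the set $A=\{x_1\sim x_j\text{ for some }j\ge2\}$. By
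Cauchy--Schwarz,
\[
  \big|E_H(s^G)-E_{H'}(s^G)\big|\le\int_A|Q|
  \le\Big(n\int_A|D_H|^2\Big)^{1/2}\Big(\int_A|T_1|^2\Big)^{1/2}.
\]
By~\eqref{mu}, $n\int_A|D_H|^2\le n(n-1)P_H(x_1\sim x_2)=2\mu(H)$. Under
the probability density $|T_1|^2$, the point $x_1$ is independent of
$(x_2,\dots,x_n)$, which has law $P_{H'}$. So~\eqref{union}
and~\eqref{mono} give $\int_A|T_1|^2\le\delta(H)$.
\end{proof}

\subsection{The Generating Function of $G$}

\begin{proof}[Proof of Theorem~\ref{PAT}]
Let $F(s)=E_H(s^G)$, a polynomial with $F(1)=1$, and let
$\Delta=2\delta+2\sqrt{2\mu\delta}$. For $0<s\le1$, symmetry and
Lemma~\ref{palm} give
\begin{equation}\label{Fprime}
\begin{aligned}
  F'(s)&=E_H(Gs^{G-1})
        =\binom n2E_H\big(\mathbf 1_{x_1\sim x_2}\,s^{G-1}\big)\\
       &=\frac12\iint_{x\sim y}\rho_H(x,y)\,
         E_{H_{x,y}}\big(s^{G(x,y,x_3,\dots,x_n)-1}\big)\,dx\,dy.
\end{aligned}
\end{equation}
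Fix $x\sim y$ with $\rho_H(x,y)>0$. The last exponent is nonnegative, and
it equals $G(x_3,\dots,x_n)$ unless one of $x_3,\dots,x_n$ is close to $x$
or to $y$. By~\eqref{union} and~\eqref{mono}, this exception has
probability at most $2\delta$. Two applications of Lemma~\ref{remove},
together with~\eqref{mono}, give
\[
  \big|E_{H_{x,y}}(s^G)-F(s)\big|\le2\sqrt{2\mu\delta}.
\]
So the last expectation in~\eqref{Fprime} is within $\Delta$ of $F(s)$,
and~\eqref{mu} yields
\[
  |F'(s)-\mu F(s)|\le\mu\Delta.
\]
Therefore, for $0\le s\le1$,
\[
  \big|e^{-\mu}-e^{-\mu s}F(s)\big|
  =\Big|\int_s^1e^{-\mu r}\big(F'(r)-\mu F(r)\big)\,dr\Big|
  \le\Delta e^{-\mu s}.
\]
Multiplying by $e^{\mu s}$ finishes the proof.
\end{proof}

%***************************************************************
\section{The First Moment of $G$}\label{secFirst}
%***************************************************************

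Let $S(v)=\sin(\pi v)/(\pi v)$, with $S(0)=1$. In the next two sections we
check that the eigenvalues of each ensemble have a law $P_H$ whose kernel
$K_n=K_H$ satisfies
\begin{equation}\label{sine}
  |K_n(x,y)|=n\Psi(t)\,\big|S\big(n\Psi(t)(x-y)\big)\big|+O(1),
\end{equation}
uniformly for $t\in J$ and $|x-t|,|y-t|\le1/n$.

\begin{proof}[Proof of Lemma~\ref{FML}]
The pairs $x\sim y$ are parametrized by $x=t+u/2$ and $y=t-u/2$, with
$t\in I$ and $|u|\le\gamma$. The Jacobian is $1$, and~\eqref{sine} applies
to all these points.

In particular $K_n(y,y)=O(n)$ whenever $y\sim x$. For fixed $x$ such $y$
lie in an interval of length $2\gamma$, so $\delta=O(n\gamma)$.

Since $1-S(v)^2=\pi^2v^2/3+O(v^4)$, equations~\eqref{rho}
and~\eqref{sine} give
\begin{align*}
  \rho_H(x,y)&=n^2\Psi(t)^2\big(1-S(n\Psi(t)u)^2\big)+O(n)\\
             &=\frac{\pi^2}{3}n^4\Psi(t)^4u^2+O(n^6u^4+n).
\end{align*}
By~\eqref{mu}, $\mu=\frac12\int_I\int_{-\gamma}^{\gamma}\rho_H\,du\,dt$.
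Carrying out the integral in $u$ gives the stated formula.
\end{proof}

For very small $u$ the error $O(n)$ exceeds the main term, but its total
contribution is only $O(n\gamma)$. This is why we never need to
differentiate the kernel.

%***************************************************************
\section{Case 1: The Circular Unitary Ensemble}\label{secCUE}
%***************************************************************

The eigenangles have density proportional to
$\prod_{j<k}|e^{ix_j}-e^{ix_k}|^2$; see~\cite{Mehta}. By Vandermonde's
formula this law is $P_H$, where $H$ is spanned by $e^{ikx}$ for
$0\le k<n$. Put $u=x-y$. Summing a geometric series, and recalling that
$\Psi=1/(2\pi)$, we have
\[
  |K_n(x,y)|=\Big|\frac{\sin(nu/2)}{2\pi\sin(u/2)}\Big|,
  \qquad
  n\Psi\,S(n\Psi u)=\frac{\sin(nu/2)}{\pi u}.
\]
The function $\frac1{2\sin(u/2)}-\frac1u$ is bounded for $0<|u|\le2$,
so~\eqref{sine} holds. This completes the proof of Theorem~\ref{mainCUE}.

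One may prefer to compute distances and midpoints by treating the angles
as real numbers in $[0,2\pi)$. That changes $G$ only if some eigenvalue
lies within $\gamma$ of the angle $0$. This event has probability at most
$n\gamma/\pi\to0$, so the theorem is unaffected.

%***************************************************************
\section{Case 2: Universal Unitary Ensembles}\label{secUUE}
%***************************************************************

The eigenvalues have density proportional to
$\prod_{j<k}(x_j-x_k)^2\prod_je^{-nV(x_j)}$; see~\cite{Deift}. This law is
$P_H$, where $H$ is spanned by $x^ke^{-nV(x)/2}$ for $0\le k<n$. Its
kernel $K_n$ is the weighted Christoffel--Darboux kernel, for which we
quote the standard bulk asymptotics.

\begin{thm}[Deift, Kriecherbauer, McLaughlin, Venakides, Zhou]\label{bulk}
Let $V$ be as in Theorem~\ref{mainUUE}. Uniformly for $t$ in a compact
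subset of $(a,b)$ and $\xi,\zeta$ in a bounded subset of $\RR$,
\[
  \frac1{n\Psi(t)}
  K_n\Big(t+\frac{\xi}{n\Psi(t)},\,t+\frac{\zeta}{n\Psi(t)}\Big)
  =S(\xi-\zeta)+O(1/n).
\]
\end{thm}

See~\cite{DKMVZ}, and~\cite[Lemma~2.1(ii)]{Cha} for a formulation that
displays the uniformity in $t$. The Appendix recalls the few lines that
lead to it from the polynomial asymptotics.

Taking $\xi=n\Psi(t)(x-t)$ and $\zeta=n\Psi(t)(y-t)$ gives~\eqref{sine}.
This completes the proof of Theorem~\ref{mainUUE}.

%***************************************************************
\section{Special Case: The Gaussian Unitary Ensemble}\label{secGUE}
%***************************************************************

If $M$ has density proportional to $e^{-\operatorname{Tr}M^2}$, then
$M/\sqrt n$ has the law $UUE_n$ with $V(x)=x^2$. This potential is
regular, and $\Psi(x)=\sqrt{2-x^2}/\pi$. Suppose that the intervals $I_n$
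lie in $\{|x|\le(\sqrt2-\epsilon)\sqrt n\}$ and that
$\sqrt n\,|I_n|\to\infty$. After rescaling, Theorem~\ref{mainUUE} says
that the closest spacing for $M$ satisfies
\[
  \Pr\bigg(Z_n\Big(\frac1{9\pi^2}\int_{I_n}(2n-x^2)^2\,dx\Big)^{1/3}
  >\beta\bigg)\to e^{-\beta^3}.
\]

%***************************************************************
\section{Appendix: The Sine Kernel Approximation}
%***************************************************************

The following derivation of Theorem~\ref{bulk} is standard;
compare~\cite[\S6.4.8]{Kui} and~\cite[\S2]{Cha}. Let
$p_k(x)=\kappa_kx^k+\cdots$ be the orthonormal polynomials for the weight
$e^{-nV}$. Let $\ell$ be the constant value of
$V(x)-2\int\log|x-y|\,\Psi(y)\,dy$ on $[a,b]$. Put
$\theta(x)=n\pi\int_x^b\Psi$ and
\[
  v(x)=e^{-nV(x)/2}
  \begin{pmatrix}
    e^{n\ell/2}\kappa_n^{-1}p_n(x)\\
    -2\pi i\,e^{-n\ell/2}\kappa_{n-1}p_{n-1}(x)
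  \end{pmatrix},
  \qquad
  w(x)=\begin{pmatrix}e^{i\theta(x)}\\ e^{-i\theta(x)}\end{pmatrix}.
\]
Fix a compact interval $J'\subset(a,b)$. The asymptotics of~\cite{DKMVZ}
say that, for large $n$,
\[
  v(x)=B_n(x)w(x)\qquad(x\in J'),
\]
where the $2\times2$ matrices $B_n$ have determinant $1$, and are analytic
and uniformly bounded on a fixed complex neighborhood of $J'$. Here $B_n$
is the error matrix of the Riemann--Hilbert analysis times the outer
parametrix, continued from the upper half plane. The error matrix is
$\mathrm{Id}+O(1/n)$ when $\Psi$ vanishes like a square root at $a$ and
$b$. Vanishing of higher order, which~\cite{DKMVZ} treats among the
singular cases, only slows this convergence. We use just the boundedness.

Cauchy's estimate gives $B_n(y)=B_n(x)+O(|x-y|)$ on $J'$. By the
Christoffel--Darboux formula,
\begin{align*}
  -2\pi i\,(x-y)K_n(x,y)&=\det[v(x),v(y)]\\
     &=\det[w(x),w(y)]+O(|x-y|)\\
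     &=-2i\sin\Big(n\pi\int_y^x\Psi\Big)+O(|x-y|).
\end{align*}
The function $\Psi$ is analytic on $(a,b)$. So if $x,y\in J'$ lie within
$O(1/n)$ of $t\in J'$, then $n\int_y^x\Psi=n\Psi(t)(x-y)+O(|x-y|)$.
Dividing by $-2\pi i(x-y)$ gives
\[
  K_n(x,y)=n\Psi(t)\,S\big(n\Psi(t)(x-y)\big)+O(1)
\]
for $x\ne y$, and by continuity also for $x=y$. As $J'$ is arbitrary, this
is Theorem~\ref{bulk}.

%***************************************************************
\end{document}
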